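\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\DeclareMathOperator*{\pf}{Pf}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title[A short proof of the refined Littlewood identity]
{A short proof of the refined Littlewood identity for spin Hall--Littlewood functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gavrilova used the Yang--Baxter equation to evaluate, as a Pfaffian, a weighted sum of
fully inhomogeneous spin Hall--Littlewood functions over signatures with even
multiplicities.

We prove this identity in full generality, directly from the symmetrization formula and
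without vertex models. It reduces to one finite identity between rational functions. The
two sides of that identity have the same residues, and there is a point at which each of
them collapses to a single term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The spin Hall--Littlewood functions of Borodin \cite{Bor17} and Borodin--Petrov
\cite{BP18} are rational deformations of the Hall--Littlewood polynomials. Many classical
summation formulas survive this deformation. The one that concerns us descends from
Littlewood's formula for Schur polynomials,
\[
\sum_{\lambda'\text{ even}}s_\lambda(u_1,\dots,u_N)=\prod_{i<j}\frac1{1-u_iu_j}.
\]

A Hall--Littlewood version, with Kuperberg's Pfaffian \cite{Kup02} on the right-hand side,
was conjectured in \cite{BW16} and proved in \cite{BWZJ15}. Wheeler and Zinn-Justin
\cite{WZJ16} added a parameter to it. Gavrilova \cite{Gav23} lifted their identity to the
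fully inhomogeneous spin functions, as a companion to Petrov's refined Cauchy identity
\cite{Pet21}.

Her proof is the only one known to us. It realizes the sum as a partition function of the
higher spin six vertex model, reflects the rows at a boundary state, and uses the
Yang--Baxter equation to reach a triangular six vertex model. The latter is then
characterized by five properties, whose verification takes three more Yang--Baxter
equations, a unitarity relation and an analysis of lattice configurations.

Later work treats related sums. Chen--Ding \cite{CD21} and Gavrilova--Korotkikh
\cite{GK26} use reflection equations to obtain product formulas for the stable spin
Hall--Littlewood functions. Closest in method to this note are the papers of
Fischer--H\"ongesberg \cite{FH25} and Fischer--Gangl \cite{FG26}, which replace the lattice
by recurrences. In particular, \cite{FG26} evaluates two sums over \emph{all} signatures,
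as formal power series and for eventually constant inhomogeneities.

\subsection{Refined Littlewood identity for spin Hall--Littlewood functions}

Fix $t\in(0,1)$ and a sequence $\bs=(s_0,s_1,\dots)$ of complex numbers. For a signature
$\lambda=(\lambda_1\ge\dots\ge\lambda_N\ge0)$ and $u=(u_1,\dots,u_N)$, put
\begin{equation}\label{eq:F}
F_\lambda(u\mid\bs)=\sum_{\sigma\in S_N}\sigma\Biggl(\,\prod_{i<j}\frac{u_i-tu_j}{u_i-u_j}
\prod_{i=1}^N\biggl(\frac{1-t}{1-s_{\lambda_i}u_i}
\prod_{x=0}^{\lambda_i-1}\frac{u_i-s_x}{1-s_xu_i}\biggr)\Biggr),
\end{equation}
where $\sigma$ permutes the variables. Write $m_x=m_x(\lambda)$ for the number of parts
equal to $x$, and $(t;t)_m=\prod_{j=1}^m(1-t^j)$. Call $u\in\mathbb C^N$
\emph{admissible} if, for some $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:adm}
\left|\frac{u_i-s_x}{1-s_xu_i}\right|\le1-\varepsilon
\qquad\text{for all $i$ and all $x\ge0$.}
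\end{equation}

\begin{theorem}[Gavrilova \cite{Gav23}]\label{thm:main}
For every complex $\gamma\ne0$ and every admissible $u=(u_1,\dots,u_{2n})$,
\begin{equation}\label{eq:main}
\begin{split}
&\sum_{\lambda:\text{ all }m_x\text{ even}}\frac1{(t;t)_{m_0}}
\prod_{j=1}^{m_0/2}(1-s_0^2\gamma^{-1}t^{2j-2})(1-\gamma t^{2j-1})
\prod_{i=1}^{2n}(1-s_0u_i)\\
&\qquad\qquad\times\prod_{x\ge1}\prod_{j=1}^{m_x/2}\frac{1-s_x^2t^{2j-2}}{1-t^{2j}}\;
F_\lambda(u\mid\bs)\;=\;\prod_{i<j}\frac{1-tu_iu_j}{u_i-u_j}\\
&\times\pf_{1\le i<j\le2n}\left[\frac{(u_i-u_j)\bigl((1-t)(1-s_0u_i)(1-s_0u_j)
+(1-\gamma)(t-s_0^2\gamma^{-1})(1-u_iu_j)\bigr)}{(1-u_iu_j)(1-tu_iu_j)}\right].
\end{split}
\end{equation}
The series converges absolutely.
\end{theorem}

\subsection{Sketch of proof}

Separating the zero parts of $\lambda$ gives a recurrence for the left-hand side of
\eqref{eq:main}. We show that the right-hand side obeys the same recurrence
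(Proposition~\ref{prop:key}). For $\gamma=1$ the recurrence is a contraction, so the two
sides agree. One more application of it gives all $\gamma$.

This plan, including the passage from $\gamma=1$ to general $\gamma$, is borrowed from
\cite{FH25,FG26}. Comparing functions along $u_1u_2=1$ is the Izergin--Korepin technique as
used in \cite{Kup02,WZJ16}, and \cite{Gav23} also fixes a remaining constant at a point
where $tu_1u_2=1$. Our contribution is to apply these ideas to the finite identity of
Proposition~\ref{prop:key}. There the residues match term by term, and the constant can be
read off at the point \eqref{eq:point}. A single row expansion of the Pfaffian serves for
both purposes, and one proposition covers all values of $\gamma$.

Apart from the basic properties of Pfaffians, the only result we quote is the classical
formula \cite[Ch.~III, (1.4)]{Mac95}
\begin{equation}\label{eq:sym}
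\sum_{\sigma\in S_m}\sigma\Biggl(\,\prod_{1\le i<j\le m}\frac{u_i-tu_j}{u_i-u_j}\Biggr)
=\frac{(t;t)_m}{(1-t)^m}.
\end{equation}

\subsection{Notation}

From now on $N=2n$, and signatures have even multiplicities. For
$I\subseteq\{1,\dots,N\}$ we write $u_I=(u_i)_{i\in I}$. The shifted sequence
$(s_1,s_2,\dots)$ is denoted by $\tau\bs$. Set
\[
w_k(s,\gamma)=\prod_{j=1}^k(1-s^2\gamma^{-1}t^{2j-2})(1-\gamma t^{2j-1}).
\]
Given symmetric functions $f$, one for each even number of variables, define
\begin{equation}\label{eq:D}
(D_{s,\gamma}f)(u)=\sum_{I\sqcup J=\{1,\dots,N\}}w_{|J|/2}(s,\gamma)\prod_{i\in I}(u_i-s)
\prod_{i\in I,\,j\in J}\frac{u_i-tu_j}{u_i-u_j}\;f(u_I),
\end{equation}
where $|I|$ and $|J|$ are even.

An antisymmetric polynomial is divisible by $\prod_{i<j}(u_i-u_j)$. Hence a symmetric
rational function with at most simple poles along the diagonals $u_i=u_j$ has no poles
there. This gives the meaning of \eqref{eq:F} and \eqref{eq:main} when some variables
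coincide.

\subsection{Organization of the paper}

Section~\ref{sec:sum} deals with the left-hand side of \eqref{eq:main}.
Section~\ref{sec:proof} deals with the right-hand side and completes the proof.
Section~\ref{sec:spec} records two special cases.

\section{Weighted sums of spin Hall--Littlewood functions}\label{sec:sum}

Put
\[
c^\gamma_\lambda(\bs)=\frac{w_{m_0/2}(s_0,\gamma)}{(t;t)_{m_0}}
\prod_{x\ge1}\frac{w_{m_x/2}(s_x,1)}{(t;t)_{m_x}},
\qquad
G_\gamma(u\mid\bs)=\sum_\lambda c^\gamma_\lambda(\bs)F_\lambda(u\mid\bs),
\]
with $G_\gamma=1$ for $N=0$. The left-hand side of \eqref{eq:main} is
$\prod_i(1-s_0u_i)\,G_\gamma(u\mid\bs)$.

\subsection{Convergence}

Observe that
\begin{equation}\label{eq:inv}
(a-s)(b-s)=(1-sa)(1-sb)\qquad\text{if }ab=1.
\end{equation}
So an admissible $u$ has $u_iu_j\ne1$ for all $i,j$, including $i=j$.

\begin{lemma}\label{lem:bound}
If the $u_i$ are distinct and satisfy \eqref{eq:adm}, then
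$|c^\gamma_\lambda(\bs)F_\lambda(u\mid\bs)|\le C(1-\varepsilon)^{\lambda_1+\dots+\lambda_N}$,
where $C$ is continuous in $u$ and independent of $\lambda$ and $\bs$.
\end{lemma}

\begin{proof}
With $\rho=(a-s)/(1-sa)$ we have $\frac1{1-sa}=\frac{1-a\rho}{1-a^2}$ and
$\frac s{1-sa}=\frac{a-\rho}{1-a^2}$. Therefore
\begin{equation}\label{eq:bd}
\frac{1+|s_x|}{|1-s_xu_i|}\le\frac{2(1+|u_i|)}{|1-u_i^2|}\qquad\text{for all $i$ and $x$.}
\end{equation}
Moreover, $|c^\gamma_\lambda(\bs)|\le C'\prod_i(1+|s_{\lambda_i}|)$, where $C'$ depends only
on $t,\gamma,N$. Now bound each of the $N!$ terms of \eqref{eq:F} by \eqref{eq:adm} and
\eqref{eq:bd}.
\end{proof}

\subsection{Removal of the zero parts}

\begin{lemma}\label{lem:rec}
For admissible $u$ with distinct coordinates,
\[
\prod_{i=1}^N(1-s_0u_i)\,G_\gamma(u\mid\bs)
=\bigl(D_{s_0,\gamma}\,G_1(\,\cdot\mid\tau\bs)\bigr)(u).
\]
\end{lemma}

\begin{proof}
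Let $m=m_0(\lambda)$ and $\mu=(\lambda_1-1,\dots,\lambda_{N-m}-1)$. Group the terms of
\eqref{eq:F} by the set $J=\sigma(\{N-m+1,\dots,N\})$, and let $I$ be its complement. The
sum over the orderings of $J$ is evaluated by \eqref{eq:sym}, and the sum over the
orderings of $I$ produces $F_\mu(u_I\mid\tau\bs)$. Thus
\[
\prod_{i=1}^N(1-s_0u_i)\,F_\lambda(u\mid\bs)=(t;t)_m\sum_{|J|=m}\,\prod_{i\in I}(u_i-s_0)
\prod_{i\in I,\,j\in J}\frac{u_i-tu_j}{u_i-u_j}\;F_\mu(u_I\mid\tau\bs).
\]
Multiply by $c^\gamma_\lambda(\bs)=w_{m/2}(s_0,\gamma)\,c^1_\mu(\tau\bs)/(t;t)_m$ and sum
over $m$ and $\mu$. All the series converge absolutely by Lemma~\ref{lem:bound}.
\end{proof}

\section{Refined Littlewood identity. A short proof}\label{sec:proof}

\subsection{Expansion of the Pfaffian}

Define
\begin{align*}
h(a,b)&=\frac{(1-t)(1-sa)(1-sb)}{1-ab}+(1-\gamma)(t-s^2\gamma^{-1}),\\
R_{s,\gamma}(u)&=\prod_{i<j}\frac{1-tu_iu_j}{u_i-u_j}\;
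\pf_{1\le i<j\le N}\left[\frac{(u_i-u_j)\,h(u_i,u_j)}{1-tu_iu_j}\right],
\end{align*}
with $R_{s,\gamma}=1$ for $N=0$. The right-hand side of \eqref{eq:main} is
$R_{s_0,\gamma}(u)$. Let $K=R_{0,1}$, which corresponds to $h(a,b)=(1-t)/(1-ab)$. Scaling
rows and columns gives
\begin{equation}\label{eq:RK}
R_{s,1}(u)=\prod_i(1-su_i)\,K(u).
\end{equation}

The function $R_{s,\gamma}$ is symmetric, as a product of two antisymmetric ones. The
denominators $1-tu_iu_j$ cancel against the prefactor, so
$\prod_{i<j}(1-u_iu_j)\,R_{s,\gamma}(u)$ is a polynomial.

Expand the Pfaffian along its first row. The sign $(-1)^j$ of the $j$th term is absorbed by
reversing the $j-2$ differences $u_k-u_j$ with $1<k<j$ in the prefactor. We get
\begin{equation}\label{eq:exp}
R_{s,\gamma}(u)=\sum_{j=2}^Nh(u_1,u_j)\prod_{k\ne1,j}\theta(u_1,u_j;u_k)\;
R_{s,\gamma}\bigl((u_k)_{k\ne1,j}\bigr),
\end{equation}
where
\[
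\theta(a,b;z)=\frac{(1-taz)(1-tbz)}{(a-z)(b-z)}.
\]
Direct substitution shows that
\begin{align}
ab=1\quad&\Longrightarrow\quad
\theta(a,b;z)=\frac{a-tz}{a-z}\cdot\frac{b-tz}{b-z},\label{eq:one}\\
tab=1\quad&\Longrightarrow\quad
\theta(a,b;z)=t,\qquad h(a,b)=ts(a+b)-\gamma t-s^2\gamma^{-1}.\label{eq:two}
\end{align}

\subsection{A finite identity}

\begin{proposition}\label{prop:key}
For all $s\in\mathbb C$ and $\gamma\ne0$ we have $R_{s,\gamma}=D_{s,\gamma}K$.
\end{proposition}

\begin{proof}
Write $R=R_{s,\gamma}$, $L=D_{s,\gamma}K$ and $w_k=w_k(s,\gamma)$. Both $R$ and $L$ are
polynomial in $s$, so we may assume that $s\ne0$ and that $s^2$ is not an integer power of
$t$. We use induction on $n$. For $n=0$ both sides equal $1$. Let $n\ge1$ and
$u'=(u_3,\dots,u_N)$.

\smallskip
\textbf{1. The difference $R-L$ is a polynomial.}
Like $R$, the function $L$ is symmetric, so its only possible poles are simple ones along
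$u_iu_j=1$. By symmetry it suffices to treat $u_1u_2=1$. Only the term $j=2$ of
\eqref{eq:exp} is singular there, so
\begin{equation}\label{eq:res}
(1-u_1u_2)R(u)\Big|_{u_1u_2=1}
=(1-t)(1-su_1)(1-su_2)\prod_{k\ge3}\theta(u_1,u_2;u_k)\cdot R(u').
\end{equation}
In the sum \eqref{eq:D} for $L$, only the terms with $1,2\in I$ are singular. Multiply such
a term by $1-u_1u_2$, set $u_1u_2=1$, and collect the factors involving $u_1$ or $u_2$.
\begin{itemize}
\item By \eqref{eq:res} for $K$, the factor $K(u_I)$ leaves $K(u_{I\setminus\{1,2\}})$ and
contributes $1-t$, together with $\theta(u_1,u_2;u_k)$ for each $k\in I\setminus\{1,2\}$.
\item By \eqref{eq:one}, the product over $I\times J$ contributes $\theta(u_1,u_2;u_k)$ for
each $k\in J$.
\item By \eqref{eq:inv}, $(u_1-s)(u_2-s)$ equals $(1-su_1)(1-su_2)$.
\end{itemize}
The product of these contributions does not depend on $I$, and what remains sums to
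$L(u')$. Thus $L$ also satisfies \eqref{eq:res}. Since $R(u')=L(u')$ by induction, the pole
cancels in $R-L$.

\smallskip
\textbf{2. The difference is constant.}
Let $u_1\to\infty$, with the other variables fixed and generic. By \eqref{eq:exp}, $R$ is
bounded and $K=O(1/u_1)$. Hence every term of $L$ is bounded too. So the symmetric
polynomial $R-L$ has degree at most $0$ in each variable.

\smallskip
\textbf{3. The constant is zero.}
Evaluate at
\begin{equation}\label{eq:point}
u=\bigl(s^{-1}t^{1-N},\ st^{N-2},\ st^{N-3},\ \dots,\ st,\ s\bigr).
\end{equation}
The coordinates are distinct and no two have product $1$, so all terms of \eqref{eq:D} and
\eqref{eq:exp} are regular.

A nonzero term of $L$ must have $N\in J$, since $u_N=s$. For $j\ge3$ we have
$u_{j-1}=tu_j$, so $j\in J$ forces $j-1\in J$. Thus $I\subseteq\{1\}$, and $I$ is empty
because $|I|$ is even. Hence $L(u)=w_n$. The same argument gives $L(u')=w_{n-1}$, so
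$R(u')=w_{n-1}$ by induction.

On the other side, $tu_1u_2=1$. Each term of \eqref{eq:exp} with $j\ne2$ contains the
factor $\theta(u_1,u_j;u_2)=0$. By \eqref{eq:two}, the remaining term is
\begin{align*}
R(u)&=t^{N-2}\bigl(t^{2-N}+s^2t^{N-1}-\gamma t-s^2\gamma^{-1}\bigr)\,w_{n-1}\\
&=(1-s^2\gamma^{-1}t^{N-2})(1-\gamma t^{N-1})\,w_{n-1}=w_n.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose first that the $u_i$ are distinct. Let $E(u\mid\bs)=G_1(u\mid\bs)-K(u)$. Subtracting
Proposition~\ref{prop:key} from Lemma~\ref{lem:rec} gives
\begin{equation}\label{eq:diff}
\prod_i(1-s_0u_i)\,G_\gamma(u\mid\bs)-R_{s_0,\gamma}(u)
=\bigl(D_{s_0,\gamma}\,E(\,\cdot\mid\tau\bs)\bigr)(u).
\end{equation}
So it is enough to show that $E=0$ for all $\bs$ and all admissible $u$ with distinct
coordinates.

This holds for $n=0$; assume it for fewer than $2n$ variables. Then only the term
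$J=\varnothing$ survives on the right of \eqref{eq:diff}. Taking $\gamma=1$ and using
\eqref{eq:RK}, we find
\[
E(u\mid\bs)=\prod_{i=1}^N\frac{u_i-s_0}{1-s_0u_i}\;E(u\mid\tau\bs).
\]
Iterating, $|E(u\mid\bs)|\le(1-\varepsilon)^{Nm}|E(u\mid\tau^m\bs)|$ for every $m$. By
Lemma~\ref{lem:bound}, $E(u\mid\tau^m\bs)$ is bounded in $m$. Hence $E(u\mid\bs)=0$, which
proves \eqref{eq:main} for distinct variables.

Finally, let $u$ be any admissible point. By \eqref{eq:bd}, both $1/(1-s_xu_i)$ and
$s_x/(1-s_xu_i)$ are bounded uniformly in $x$. So \eqref{eq:adm} holds, with
$\varepsilon/2$ in place of $\varepsilon$, on a polydisc centered at $u$. The right-hand
side of \eqref{eq:main} and all its summands are holomorphic there. Inside this polydisc
take a torus formed by pairwise disjoint circles centered at $u_1,\dots,u_N$. On the torus
the variables are distinct, so \eqref{eq:main} holds, and Lemma~\ref{lem:bound} bounds its
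terms uniformly by a convergent series. Averaging over the torus gives \eqref{eq:main} at
$u$, with absolute convergence. \qed

\section{Two specializations}\label{sec:spec}

\subsection{Hall--Littlewood polynomials}

When all $s_x=0$, formula \eqref{eq:F} is $\prod_{x\ge0}(t;t)_{m_x}$ times the
Hall--Littlewood polynomial $P_\lambda$, and admissibility means $|u_i|<1$. The argument
above therefore also proves \cite[Theorem~5]{WZJ16}:
\begin{multline*}
\sum_{\lambda:\text{ all }m_x\text{ even}}\ \prod_{j=1}^{m_0/2}(1-\gamma t^{2j-1})
\prod_{x\ge1}\prod_{j=1}^{m_x/2}(1-t^{2j-1})\,P_\lambda(u)\\
=\prod_{i<j}\frac{1-tu_iu_j}{u_i-u_j}
\pf_{1\le i<j\le 2n}\left[\frac{(u_i-u_j)\bigl(1-\gamma t+(\gamma-1)tu_iu_j\bigr)}
{(1-u_iu_j)(1-tu_iu_j)}\right].
\end{multline*}

\subsection{The unrefined identity}

The equality $E=0$ is the unrefined identity of \cite{Gav23}:
\[
\sum_{\lambda:\text{ all }m_x\text{ even}}\ \prod_{x\ge0}\prod_{j=1}^{m_x/2}
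\frac{1-s_x^2t^{2j-2}}{1-t^{2j}}\;F_\lambda(u\mid\bs)=K(u).
\]
The proof shows why this sum does not depend on $\bs$. By Proposition~\ref{prop:key} and
\eqref{eq:RK}, the operators $\prod_i(1-su_i)^{-1}D_{s,1}$ have the common fixed point $K$
for all $s$.

\begin{thebibliography}{BWZJ15}

\bibitem[BW16]{BW16}
D.~Betea and M.~Wheeler.
Refined Cauchy and Littlewood identities, plane partitions and symmetry classes of
alternating sign matrices.
\emph{J. Combin. Theory Ser. A}, 137:126--165, 2016.

\bibitem[BWZJ15]{BWZJ15}
D.~Betea, M.~Wheeler, and P.~Zinn-Justin.
Refined Cauchy/Littlewood identities and six-vertex model partition functions: II. Proofs
and new conjectures.
\emph{J. Algebraic Combin.}, 42:555--603, 2015.

\bibitem[Bor17]{Bor17}
A.~Borodin.
On a family of symmetric rational functions.
\emph{Adv. Math.}, 306:973--1018, 2017.

\bibitem[BP18]{BP18}
A.~Borodin and L.~Petrov.
Higher spin six vertex model and symmetric rational functions.
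\emph{Selecta Math.}, 24(2):751--874, 2018.

\bibitem[CD21]{CD21}
K.~Chen and X.~Ding.
Stable spin Hall--Littlewood symmetric functions, combinatorial identities, and half-space
Yang--Baxter random field.
arXiv:2106.12557.

\bibitem[FG26]{FG26}
I.~Fischer and M.~Gangl.
Two Littlewood identities for fully inhomogeneous spin Hall--Littlewood symmetric rational
functions.
arXiv:2603.29836.

\bibitem[FH25]{FH25}
I.~Fischer and H.~H\"ongesberg.
A Littlewood-type identity for Robbins polynomials.
arXiv:2505.09275.

\bibitem[Gav23]{Gav23}
S.~Gavrilova.
Refined Littlewood identity for spin Hall--Littlewood symmetric rational functions.
\emph{Algebr. Comb.}, 6(1):37--51, 2023. arXiv:2104.09755.

\bibitem[GK26]{GK26}
S.~Gavrilova and S.~Korotkikh.
Reflection equations and Littlewood identities for spin Hall--Littlewood and $q$-Whittaker
functions.
arXiv:2610.36644.

\bibitem[Kup02]{Kup02}
G.~Kuperberg.
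Symmetry classes of alternating-sign matrices under one roof.
\emph{Ann. of Math. (2)}, 156(3):835--866, 2002.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald.
\emph{Symmetric functions and Hall polynomials}.
Clarendon Press, Oxford, second edition, 1995.

\bibitem[Pet21]{Pet21}
L.~Petrov.
Refined Cauchy identity for spin Hall--Littlewood symmetric rational functions.
\emph{J. Combin. Theory Ser. A}, 184:105519, 2021.

\bibitem[WZJ16]{WZJ16}
M.~Wheeler and P.~Zinn-Justin.
Refined Cauchy/Littlewood identities and six-vertex model partition functions: III.
Deformed bosons.
\emph{Adv. Math.}, 299:543--600, 2016.

\end{thebibliography}

\end{document}
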